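\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}

\title[Non-uniqueness for the wave equation with disjoint data]{Without a geometric condition, disjoint data determine neither the metric nor the potential in a wave equation. Extension to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Waves are produced in an open set $S$ and recorded, for all times, in an open set $R$ lying at positive distance from $S$. Lassas and Oksanen proved that data of this kind determine a compact Riemannian manifold under a controllability assumption on $S$. We show that uniqueness is false without an assumption of this kind. In every dimension $n\ge 2$ we construct non-isometric smooth manifolds, closed or with boundary, that have the same data, although $S\cup R$ misses only two arbitrarily thin layers. Uniqueness also fails for the potential and for the sound speed in a strictly convex Euclidean domain. In a simply connected planar domain, boundary data on two separated sets determine every sound speed if and only if these sets interlace. The examples carry over to the heat equation, and the method yields arbitrarily large families of isospectral, pairwise non-isometric metrics on the two-dimensional torus.
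\end{abstract}

\subjclass[2020]{35R30, 58J53}

\keywords{inverse problem, wave equation, disjoint data, non-uniqueness, isospectral metrics}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge 2$, whose boundary $\Gamma$ may be empty. Given smooth functions $c>0$ and $q\ge 0$ on $M$, we put $A=-c^2\Delta_g+q$ and we study the solutions of
\begin{equation}\label{1.1}
\left\{
\begin{array}{ll}
\partial_t^2u+Au=F &\mbox{in}\; M\times(0,\infty),
\\
u=f &\mbox{on}\; \Gamma\times(0,\infty),
\\
u(\cdot,0)=u_0,\;\; \partial_tu(\cdot,0)=u_1.
\end{array}
\right.
\end{equation}

Let $S$ and $R$ be non-empty relatively open subsets of $M$ with disjoint closures. They carry the sources and the receivers, and they may meet $\Gamma$. An input is called \emph{admissible} if
\[
u_0,u_1\in C_c^\infty(S\setminus\Gamma),\quad F\in C_c^\infty(S\times(0,\infty)),\quad f\in C_c^\infty((S\cap\Gamma)\times(0,\infty)).
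\]
On admissible inputs we define the transmission operator
\[
\mathscr{T}_A:(u_0,u_1,F,f)\mapsto u_{|R\times(0,\infty)}.
\]
For two operators of the above form, we write
\[
A_+\sim A_-
\]
when their coefficients $g$, $c$, $q$ agree in $S\cup R$ and $\mathscr{T}_{A_+}=\mathscr{T}_{A_-}$. In that case the usual measurement operators from $S$ to $R$ coincide on every time interval. These are the initial-to-boundary operator $(u_0,u_1)\mapsto\partial_\nu u$, the Dirichlet-to-Neumann map $f\mapsto\partial_\nu u$ and the source-to-solution map $F\mapsto u$.

\smallskip
The inverse problem with disjoint data asks whether these operators determine the metric up to isometry, or the potential if the metric is known. Our main result is that, when no geometric condition is imposed, they do not. We use the notation $\T=\mathbb{R}/2\pi\mathbb{Z}$.

\begin{theorem}\label{theorem1.1}
Let $(N,h)$ be any smooth compact connected Riemannian manifold of dimension $n-1\ge1$, with or without boundary. Let $k\in\mathbb{N}$, $0<\epsilon<1$ and
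\[
M=\T\times N,\qquad S=(-\pi+\epsilon,-\epsilon)\times N,\qquad R=(\epsilon,\pi-\epsilon)\times N.
\]
There exist $a_\pm\in C^\infty(\T)$, with $\|a_\pm-1\|_{C^k}<\epsilon$, such that the metrics $g_\pm=dx^2+a_\pm(x)^2h$ satisfy
\[
-\Delta_{g_+}\sim-\Delta_{g_-},
\]
while $(M,g_+)$ and $(M,g_-)$ are not isometric.
\end{theorem}

All isometries are excluded here, and not only those that fix $S$ and $R$. If $N$ is a circle, $M$ is a two-dimensional torus. If $N$ is a ball and $n\ge3$, $M$ is a solid torus, and its boundary is connected.

\smallskip
The second theorem deals with the Euclidean Laplacian in a domain $\Omega\subset\mathbb{R}^n$, $n\ge2$, so that $M=\overline\Omega$.

\begin{theorem}\label{theorem1.2}
Let $k\in\mathbb{N}$ and $0<\epsilon<1$.

\smallskip
\noindent
{\rm (i)} Let $L>1$, and let $\Omega$ be the ellipsoid of revolution
\[
\Omega=\Big\{z=(z_1,z')\in\mathbb{R}\times\mathbb{R}^{n-1};\;\; \frac{z_1^2}{L^2}+\frac{|z'|^2}{L^2-1}<1\Big\}.
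\]
Set $S=\overline\Omega\cap\{z_1<-\epsilon\}$ and $R=\overline\Omega\cap\{z_1>\epsilon\}$. There exist non-negative potentials $q_+\ne q_-$ in $C^\infty(\overline\Omega)$, with $\|q_\pm\|_{C^k}<\epsilon$, such that
\[
-\Delta+q_+\sim-\Delta+q_-.
\]
Moreover, the sound speeds $c_\pm=(1+q_\pm)^{-1/2}$ satisfy $-c_+^2\Delta\sim-c_-^2\Delta$.

\smallskip
\noindent
{\rm (ii)} Let $\Omega$ be the solid torus (an annulus if $n=2$)
\[
\Omega=\{(\varrho\cos x,\varrho\sin x,z'');\;\; x\in\T,\; z''\in\mathbb{R}^{n-2},\; (\varrho-2)^2+|z''|^2<1\}.
\]
Set $S=\overline\Omega\cap\{-\pi+\epsilon<x<-\epsilon\}$ and $R=\overline\Omega\cap\{\epsilon<x<\pi-\epsilon\}$. There exist non-negative $q_\pm\in C^\infty(\overline\Omega)$, with $\|q_\pm\|_{C^k}<\epsilon$, such that $-\Delta+q_+\sim-\Delta+q_-$ and no rigid motion preserving $\Omega$ takes $q_+$ to $q_-$.
\end{theorem}

Two disjoint subsets $I$ and $J$ of a circle are said to \emph{interlace} if there are points $s,s'\in I$ and $r,r'\in J$ lying in the cyclic order $s,r,s',r'$. When combined with known uniqueness theorems, our examples give a necessary and sufficient condition for uniqueness in two settings. This condition is topological, and geodesics play no role in it.

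\begin{corollary}\label{corollary1.1}
{\rm (i)} Let $N$ be a closed connected manifold of positive dimension, and let $I,J\subset\T$ be non-empty open sets with disjoint closures. Set $S=I\times N$ and $R=J\times N$. The implication
\[
-\Delta_{g_+}\sim-\Delta_{g_-}\;\Longrightarrow\; g_+\mbox{ and }g_-\mbox{ are isometric}
\]
holds for all smooth metrics $g_\pm$ on $\T\times N$ if and only if $I$ and $J$ interlace.

\smallskip
\noindent
{\rm (ii)} Let $\Omega\subset\mathbb{R}^2$ be any smooth bounded simply connected domain, and let $I,J\subset\Gamma$ be non-empty open sets with disjoint closures. For $A=-c^2\Delta$ and $u_0=u_1=F=0$ in \eqref{1.1}, set
\[
\Lambda_c:f\in C_c^\infty(I\times(0,\infty))\mapsto\partial_\nu u_{|J\times(0,\infty)}.
\]
The map $c\mapsto\Lambda_c$ is injective on the positive functions in $C^\infty(\overline\Omega)$ if and only if $I$ and $J$ interlace.
\end{corollary}

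In several neighbouring problems, geometric conditions are known to be unnecessary. Ammari and Choulli \cite{AC} recovered the potential from the initial-to-boundary operator by means of an observability inequality. Ammari, Choulli and Triki \cite{ACT} then obtained logarithmic stability with observation on an arbitrary open part of the boundary. Their initial states are spread over the whole domain. Theorem \ref{theorem1.2} shows that even uniqueness can be lost if these states are confined to slightly less than half of it. When sources and receivers share an open set, the boundary control method gives uniqueness in any geometry \cite{BK,KKL,HLOS}. Lassas and Oksanen \cite{LO1} proved the same for two boundary sets whose closures meet, and for three sets between which all mutual measurements are available.

\smallskip
For two separated sets, the main result is due to Lassas and Oksanen \cite{LO2}. The Dirichlet-to-Neumann map determines $(M,g)$ if the wave equation is exactly controllable from the set of sources, or if the eigenfunctions obey a lower bound of Hassell--Tao type on that set. Lassas, Nursultanov, Oksanen and Ylinen \cite{LNOY} treated closed manifolds under a uniform lower bound for the mass of the eigenfunctions in $S$. Kian, Kurylev, Lassas and Oksanen \cite{KKLO} recovered lower order terms under controllability and convexity assumptions. As far as we know, it was an open question whether the manifold is determined when all such assumptions are dropped. Theorem \ref{theorem1.1} answers it in both the boundary and the closed case.

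\smallskip
The closest negative results are those of Daud\'e, Kamran and Nicoleau \cite{DKN1,DKN2} for the Calder\'on problem with disjoint data. Their metrics have equal data at one fixed frequency. Their potentials come from isospectral Sturm--Liouville operators on a cylinder, the sources and the receivers being on different components of the boundary. Our examples hold at all frequencies at once, and they include closed manifolds and convex domains. The ``if'' part of Corollary \ref{corollary1.1} (ii) follows directly from a theorem of Imanuvilov, Uhlmann and Yamamoto \cite{IUY}. What is new is the converse.

\smallskip
The proof of Theorem \ref{theorem1.1} rests on two observations. On a circle, the transmission between two arcs depends on the transfer matrices $P$ and $Q$ of the two connecting paths only through $Q-P^{-1}$. Moreover, four copies of one arbitrary bump can be placed in two different ways that give the same $Q-P^{-1}$. This is an identity between words in $SL_2$, so it holds simultaneously for all frequencies and all transversal modes. It is an additive relative of the trace identities of Horowitz \cite{Ho}, which Randol \cite{Ra} applied to lengths of closed geodesics. Theorem \ref{theorem1.2} (i) uses a different and classical fact: a one-dimensional barrier and its mirror image have the same transmission coefficient.

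\smallskip
Sections 2, 3 and 4 contain the proofs of Theorem \ref{theorem1.1}, Theorem \ref{theorem1.2} and Corollary \ref{corollary1.1}. In Section 5 we turn to the heat equation and to isospectral metrics on the torus.

\section{Proof of Theorem \ref{theorem1.1}}

We first pass to the frequency domain. With the Dirichlet condition on $\Gamma$, the operator $A$ is non-negative and self-adjoint in $L^2(M,c^{-2}dV_g)$, and it has compact resolvent. For a bounded operator $B$, we denote by $1_RB1_S:L^2(S)\to L^2(R)$ the map that extends by zero, applies $B$ and restricts to $R$.

\begin{lemma}\label{lemma2.1}
Assume that the coefficients of $A_+$ and $A_-$ agree in $S\cup R$. The following statements are equivalent.

\smallskip
\noindent
{\rm (a)} $A_+\sim A_-$.

\noindent
{\rm (b)} $1_R(A_++\lambda)^{-1}1_S=1_R(A_-+\lambda)^{-1}1_S$ for all $\lambda>0$.

\noindent
{\rm (c)} $1_R\Psi(A_+)1_S=1_R\Psi(A_-)1_S$ for every function $\Psi$ that is bounded on the two spectra.
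\end{lemma}

\begin{proof}
If $u_0=F=f=0$, then $\int_0^\infty e^{-\sqrt\lambda t}u(\cdot,t)dt=(A+\lambda)^{-1}u_1$. As $C_c^\infty(S\setminus\Gamma)$ is dense in $L^2(S)$, (a) implies (b).

Let $\Pi_\pm(\mu)$ be the orthogonal projection onto $\ker(A_\pm-\mu)$. Both sides of (b) are meromorphic in $\lambda\in\mathbb{C}$. Comparing residues at $-\mu$, we find $1_R\Pi_+(\mu)1_S=1_R\Pi_-(\mu)1_S$ for all $\mu$. We get (c) upon multiplying by $\Psi(\mu)$ and summing.

Assume (c) and take an admissible input. Extend $f$ to a function $\widetilde f\in C_c^\infty(S\times(0,\infty))$. Then $\widetilde F=F-(\partial_t^2-c^2\Delta_g+q)\widetilde f$ is supported in $S\times(0,\infty)$ and is the same for both operators. With $\Psi_t(\mu)=\sin(t\sqrt\mu)/\sqrt\mu$, the solutions of \eqref{1.1} are
\[
u_\pm(t)=\widetilde f(t)+\cos(t\sqrt{A_\pm})u_0+\Psi_t(A_\pm)u_1+\int_0^t\Psi_{t-s}(A_\pm)\widetilde F(s)ds.
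\]
They agree in $R$, which is (a).
\end{proof}

We now describe the coefficients. Let $0<\delta<\pi/8$, and let $b\in C_c^\infty((-\delta,\delta))$ be a non-negative function such that
\begin{equation}\label{2.1}
\{b>0\}\mbox{ is a non-empty interval},\qquad b(x_0-\cdot)\ne b\;\mbox{ for every }x_0\in\mathbb{R}.
\end{equation}
Thus $b$ is a bump with no axis of symmetry. To a non-empty finite set $\mathcal{C}\subset\T$, whose points are at least $2\delta$ apart, we associate
\[
a_{\mathcal{C}}(x)=1+\sum_{\xi\in\mathcal{C}}b(x-\xi),\qquad g_{\mathcal{C}}=dx^2+a_{\mathcal{C}}(x)^2h.
\]
The two configurations that we need are
\begin{equation}\label{2.2}
\mathcal{C}_+=\{-3\delta,\;\delta,\;3\delta,\;\pi-\delta\},\qquad \mathcal{C}_-=-\mathcal{C}_+=\{-3\delta,\;-\delta,\;3\delta,\;\pi+\delta\}.
\end{equation}
We set $a_\pm=a_{\mathcal{C}_\pm}$. In passing from $a_+$ to $a_-$, the positions of the bumps are reflected, but the bumps themselves are not. Both functions are equal to $1$ on the arcs
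\[
I_0=(-\pi+2\delta,-4\delta),\qquad J_0=(4\delta,\pi-2\delta).
\]

\begin{proposition}\label{proposition2.1}
Let $p,v:[1,\infty)\to(0,\infty)$ be smooth, and let $\phi\in L^2(\T)$ vanish outside $I_0$. The solutions $U_\pm\in H^2(\T)$ of
\begin{equation}\label{2.3}
-\big(p(a_\pm)U_\pm'\big)'+v(a_\pm)U_\pm=\phi
\end{equation}
coincide in $J_0$.
\end{proposition}

\begin{proof}
Equation \eqref{2.3} is coercive, so it has exactly one periodic solution. The column vector $\mathbf{u}_\pm=(U_\pm,p(a_\pm)U_\pm')^\top$ satisfies, on $\mathbb{R}$,
\[
\mathbf{u}_\pm'=\begin{pmatrix}0&1/p(a_\pm)\\ v(a_\pm)&0\end{pmatrix}\mathbf{u}_\pm-\begin{pmatrix}0\\ \phi\end{pmatrix}.
\]
Let $\mathbf{M}_\pm(x,x')$ be the transfer matrix of the homogeneous system from $x'$ to $x$. It belongs to $SL_2(\mathbb{R})$, since the matrix of the system has zero trace. Denote by $s_0=-\pi/2-\delta$ and $r_0=\pi/2+\delta$ the midpoints of $I_0$ and $J_0$, and put
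\[
P_\pm=\mathbf{M}_\pm(r_0,s_0),\qquad Q_\pm=\mathbf{M}_\pm(s_0+2\pi,r_0)=\mathbf{M}_\pm(s_0,r_0-2\pi).
\]
Variation of constants on $[r_0-2\pi,r_0]$ and periodicity give
\[
\mathbf{u}_\pm(r_0)=P_\pm Q_\pm\mathbf{u}_\pm(r_0)-P_\pm\mathbf{d},\qquad \mathbf{d}=\int_{I_0}\mathbf{M}_\pm(s_0,x)\begin{pmatrix}0\\ \phi(x)\end{pmatrix}dx.
\]
The vector $\mathbf{d}$ does not depend on the sign, because $a_\pm=1$ in $I_0$. Hence
\begin{equation}\label{2.4}
(Q_\pm-P_\pm^{-1})\mathbf{u}_\pm(r_0)=\mathbf{d}.
\end{equation}
The matrix $Q_\pm-P_\pm^{-1}$ is invertible. Indeed, a vector in its kernel is fixed by $P_\pm Q_\pm$, and therefore generates a periodic solution of the homogeneous equation.

\smallskip
We claim that
\begin{equation}\label{2.5}
Q_+-P_+^{-1}=Q_--P_-^{-1}.
\end{equation}
Divide $[-4\delta,4\delta]$ into four cells of length $2\delta$, and $[\pi-2\delta,\pi+2\delta]$ into two such cells. Write $1$ for a cell that contains a bump and $0$ for an empty cell. In the direction of increasing $x$, the patterns \eqref{2.2} read
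\[
1011\;\mbox{ and }\;10\;\mbox{ for }a_+,\qquad 1101\;\mbox{ and }\;01\;\mbox{ for }a_-.
\]
Let $X$ be the transfer matrix across a cell with a bump, and $E$ the one across an empty cell. The arcs $I_0$ and $J_0$ have the same length, so their four halves have the same transfer matrix $K$. Composing from right to left, we obtain
\begin{align*}
P_+&=KX^2EXK, & Q_+&=KEXK,
\\
P_-&=KXEX^2K, & Q_-&=KXEK.
\end{align*}
By the Cayley--Hamilton theorem, $X^2+\mathbf{1}=(\tr X)X$. Consequently
\begin{equation}\label{2.6}
P_++Q_+=(\tr X)\,KXEXK=P_-+Q_-.
\end{equation}
The matrices $E$ and $K$ commute, as they are transfer matrices of one system with constant coefficients. Thus
\[
\tr Q_+=\tr(K^2EX)=\tr(EK^2X)=\tr Q_-,
\]
and \eqref{2.6} gives $\tr P_+=\tr P_-$. A second application of the Cayley--Hamilton theorem yields
\[
Q_\pm-P_\pm^{-1}=P_\pm+Q_\pm-(\tr P_\pm)\mathbf{1},
\]
which proves \eqref{2.5}.

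\smallskip
From \eqref{2.4} and \eqref{2.5} we deduce $\mathbf{u}_+(r_0)=\mathbf{u}_-(r_0)$. In $J_0$, the functions $U_+$ and $U_-$ solve the same differential equation, and they have the same Cauchy data at $r_0$. They are therefore equal there.
\end{proof}

The next lemma distinguishes the metrics.

\begin{lemma}\label{lemma2.2}
{\rm (a)} If $a_{\mathcal{C}}(x)=a_{\mathcal{C}'}(x_0+\iota x)$ on $\T$ for some $x_0\in\T$ and $\iota\in\{-1,1\}$, then $\mathcal{C}'$ is a translate of $\mathcal{C}$.

\noindent
{\rm (b)} The same conclusion holds if $(M,g_{\mathcal{C}})$ and $(M,g_{\mathcal{C}'})$ are isometric.
\end{lemma}

\begin{proof}
(a) The map $x\mapsto x_0+\iota x$ sends the components of $\{a_{\mathcal{C}}>1\}$ bijectively to those of $\{a_{\mathcal{C}'}>1\}$. Each component carries a single bump. The second condition in \eqref{2.1} forces $\iota=1$, and then $\mathcal{C}'=x_0+\mathcal{C}$.

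\smallskip
(b) Write $a=a_{\mathcal{C}}$ and $\widetilde a=a_{\mathcal{C}'}$, and regard $\kappa=-a''/a$ and $\widetilde\kappa=-\widetilde a''/\widetilde a$ as functions on $M$. For the warped product $g_{\mathcal{C}}$, every tangent plane containing $\partial_x$ has sectional curvature $\kappa$. The analogous statement holds for $g_{\mathcal{C}'}$.

Let $\Phi:(M,g_{\mathcal{C}})\to(M,g_{\mathcal{C}'})$ be an isometry. At any point there is a plane that contains both $\partial_x$ and $(d\Phi)^{-1}\partial_x$. Computing its curvature in the two metrics, we get
\[
\kappa=\widetilde\kappa\circ\Phi\quad\mbox{in }M.
\]
The function $\kappa$ vanishes between the bumps and is not identically zero. Hence there is an interior point $(x_1,y_1)$ at which $\nabla\kappa\ne0$. The differential $d\Phi$ sends $\nabla\kappa$ to $\nabla\widetilde\kappa$, and both gradients are multiples of $\partial_x$. So $d\Phi(\partial_x)=\iota\partial_x$ at $(x_1,y_1)$, with $\iota=\pm1$.

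The curves $x\mapsto(x,y)$ are unit speed geodesics of both metrics. It follows that $\Phi(x,y_1)=(x_0+\iota x,y_2)$ for all $x$, with suitable $x_0$ and $y_2$. Therefore $\kappa(x)=\widetilde\kappa(x_0+\iota x)$, and the positive periodic functions $a$ and $\widehat a(x)=\widetilde a(x_0+\iota x)$ both solve $U''+\kappa U=0$. Their Wronskian $\omega$ is constant, and $(a/\widehat a)'=\omega/\widehat a^2$. Integration over $\T$ shows that $\omega=0$. Thus $a$ and $\widehat a$ are proportional. Both have minimum $1$, so they are equal, and (a) applies.
\end{proof}

The distances between consecutive points of $\mathcal{C}_+$ are, in cyclic order,
\[
4\delta,\quad 2\delta,\quad \pi-4\delta,\quad \pi-2\delta.
\]
These four numbers are distinct, and they occur in the opposite cyclic order for $\mathcal{C}_-$. Hence
\begin{equation}\label{2.7}
\mathcal{C}_-\mbox{ is not a translate of }\mathcal{C}_+.
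\end{equation}

We can now complete the proof of Theorem \ref{theorem1.1}. Take $\delta=\epsilon/4$, so that $S\subset I_0\times N$ and $R\subset J_0\times N$. Multiply $b$ by a small positive constant to ensure that $\|a_\pm-1\|_{C^k}<\epsilon$. The metrics $g_\pm=g_{\mathcal{C}_\pm}$ agree in $S\cup R$. By \eqref{2.7} and Lemma \ref{lemma2.2}, they are not isometric.

\smallskip
Let $(e_j)$ be an orthonormal basis of $L^2(N)$ made of eigenfunctions of $-\Delta_h$, with the Dirichlet condition if $\partial N\ne\emptyset$, and let $\mu_j\ge0$ be the eigenvalues. Fix $\lambda>0$ and $\varphi\in L^2(S)$, and expand
\[
\varphi=\sum_j\phi_j(x)e_j,\qquad(-\Delta_{g_\pm}+\lambda)^{-1}\varphi=\sum_jU_{j,\pm}(x)e_j.
\]
We have $\Delta_{g_\pm}=a_\pm^{1-n}\partial_xa_\pm^{n-1}\partial_x+a_\pm^{-2}\Delta_h$, and $a_\pm=1$ wherever $\phi_j\ne0$. Therefore
\begin{equation}\label{2.8}
-\big(a_\pm^{n-1}U_{j,\pm}'\big)'+\big(\mu_ja_\pm^{n-3}+\lambda a_\pm^{n-1}\big)U_{j,\pm}=\phi_j.
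\end{equation}
Proposition \ref{proposition2.1} gives $U_{j,+}=U_{j,-}$ in $J_0$ for every $j$. This is statement (b) of Lemma \ref{lemma2.1}, and so $-\Delta_{g_+}\sim-\Delta_{g_-}$. \qed

\begin{remark}\label{remark2.1}
Only few geodesics avoid $S$. Along a unit speed geodesic, reflected at $\Gamma$, the quantity $a_\pm^2(1-\dot x^2)$ is constant. If $\dot x^2>2\epsilon$ at some time, this constant is less than $(1+\epsilon)^2(1-2\epsilon)<1-3\epsilon^2$. Then $\dot x^2>3\epsilon^2$ at all times, and the geodesic crosses both $S$ and $R$ infinitely often. The proportion of the geodesics that miss $S$, or miss $R$, thus tends to zero with $\epsilon$.
\end{remark}

\begin{remark}\label{remark2.2}
The two manifolds are diffeomorphic and locally isometric, and the construction depends on separation of variables. It does not decide whether disjoint data determine the topology of $M$, or whether they determine a generic metric.
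\end{remark}

\section{Proof of Theorem \ref{theorem1.2}}

We start with (ii), which is another application of Proposition \ref{proposition2.1}. With $\delta=\epsilon/4$ and $a_\pm$ as in Section 2, set
\[
q_\pm=\frac{a_\pm(x)-1}{\varrho^2},
\]
where $b$ is so small that $\|q_\pm\|_{C^k}<\epsilon$. For $\lambda>0$,
\[
\varrho^2(-\Delta+q_\pm+\lambda)=-\partial_x^2+(a_\pm-1)+B_\lambda,\qquad B_\lambda=-(\varrho\partial_\varrho)^2-\varrho^2\Delta_{z''}+\lambda\varrho^2.
\]
Consider $B_\lambda$ on the cross-section $\{(\varrho-2)^2+|z''|^2<1\}$, with the Dirichlet condition and the measure $\varrho^{-1}d\varrho\,dz''$. It is positive and self-adjoint, and it has compact resolvent. Expansion in its eigenfunctions turns the equation $(-\Delta+q_\pm+\lambda)u=\varphi$, $\varphi\in L^2(S)$, into a family of equations \eqref{2.3}, with $p=1$ and $v(a)=\mu+a-1$, $\mu>0$. Proposition \ref{proposition2.1} and Lemma \ref{lemma2.1} give $-\Delta+q_+\sim-\Delta+q_-$.

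A rigid motion that preserves $\Omega$ also preserves the circle $\{\varrho=2,\;z''=0\}$, which is the set of points of $\Omega$ farthest from $\Gamma$. It therefore preserves $\varrho$ and acts on the angle by $x\mapsto x_0\pm x$. By Lemma \ref{lemma2.2} (a) and \eqref{2.7}, it cannot take $q_+$ to $q_-$. This proves (ii).

\smallskip
For (i) we need the mirror property mentioned in the introduction, in the following form.

\begin{lemma}\label{lemma3.1}
Let $0<\eta<\theta$ and $\gamma\ge0$. Let $p,v\in C^\infty([-\theta,\theta])$ be positive and even, and let $0\le m\in C_c^\infty((-\eta,\eta))$. If $\phi\in L^2(-\theta,\theta)$ vanishes in $(-\eta,\theta)$, then the solutions $U_\pm$ of
\[
-(pU')'+\big(v+m(\pm x)\big)U=\phi,\qquad(pU')(-\theta)=\gamma U(-\theta),\quad(pU')(\theta)=-\gamma U(\theta)
\]
coincide in $[\eta,\theta]$.
\end{lemma}

\begin{proof}
Both problems are coercive. Let $\zeta_\pm$ solve the homogeneous equation with sign $\pm$, with $\zeta_\pm(-\theta)=1$ and $(p\zeta_\pm')(-\theta)=\gamma$. Then $x\mapsto\zeta_\mp(-x)$ solves the same equation and satisfies the boundary condition at $\theta$. The Wronskian of these two solutions is non-zero by coercivity. Evaluated at $0$, it equals
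\[
\omega=p(0)\big(\zeta_+'(0)\zeta_-(0)+\zeta_+(0)\zeta_-'(0)\big)
\]
for both signs. The usual formula for the Green function gives
\[
U_\pm(x)=\frac{\zeta_\mp(-x)}{\omega}\int_{-\theta}^{-\eta}\zeta_\pm(s)\phi(s)ds,\qquad\eta\le x\le\theta.
\]
It remains to note that $\zeta_+=\zeta_-$ in $[-\theta,-\eta]$.
\end{proof}

Let $\Omega$ be the ellipsoid in (i). Its foci are $\pm\mathbf{e}$, where $\mathbf{e}=(1,0,\ldots,0)$. We use the spheroidal coordinates
\[
x=\frac{|z+\mathbf{e}|-|z-\mathbf{e}|}{2}\in[-1,1],\qquad y=\frac{|z+\mathbf{e}|+|z-\mathbf{e}|}{2}\in[1,L].
\]
They are Lipschitz functions of $z\in\overline\Omega$, smooth away from the foci, and $\Gamma=\{y=L\}$. With $\rho=|z'|$, we have
\begin{equation}\label{3.1}
z_1=xy,\qquad\rho^2=(1-x^2)(y^2-1),\qquad\rho\,dz_1d\rho=(y^2-x^2)\,dxdy,
\end{equation}
\begin{equation}\label{3.2}
|\nabla x|^2=\frac{1-x^2}{y^2-x^2},\qquad|\nabla y|^2=\frac{y^2-1}{y^2-x^2},\qquad\nabla x\cdot\nabla y=0.
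\end{equation}

Put $\eta=\epsilon/L$, so that $S\subset\{x<-\eta\}$ and $R\subset\{x>\eta\}$. Choose a non-negative $w\in C_c^\infty((-\eta,\eta))$ that is not even, and define
\begin{equation}\label{3.3}
q_\pm=\frac{w(\pm x)}{y^2-x^2}=\frac{w(\pm x)}{|z-\mathbf{e}|\,|z+\mathbf{e}|}.
\end{equation}
These functions vanish near the foci, and hence they are smooth on $\overline\Omega$. They are distinct, they vanish in $S\cup R$, and $\|q_\pm\|_{C^k}<\epsilon$ if $w$ is small.

\smallskip
Fix $\lambda>0$ and $\beta>0$. On the real space $H_0^1(\Omega)$, consider the coercive forms
\[
\mathfrak{a}_\pm(u,\widetilde u)=\int_\Omega\big(\nabla u\cdot\nabla\widetilde u+(\lambda+\beta q_\pm)u\widetilde u\big)dz.
\]
For $\varphi\in L^2(S)$, let $u_\pm\in H_0^1(\Omega)$ be defined by $\mathfrak{a}_\pm(u_\pm,\cdot)=(\varphi,\cdot)_{L^2(\Omega)}$. When $\beta=1$, we have $u_\pm=(-\Delta+q_\pm+\lambda)^{-1}\varphi$. When $\beta=\lambda$, we have $u_\pm=(-c_\pm^2\Delta+\lambda)^{-1}\varphi$, because $c_\pm=1$ in $S$. By Lemma \ref{lemma2.1}, both assertions of (i) will follow from
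\begin{equation}\label{3.4}
(u_+,\psi)_{L^2(\Omega)}=(u_-,\psi)_{L^2(\Omega)},\qquad\psi\in L^2(R).
\end{equation}
The set $\{|x|=1\}$ has measure zero. By density, we may thus assume that $\varphi$ and $\psi$ are bounded and vanish for $|x|\ge\theta_0$, where $\eta<\theta_0<1$.

\smallskip
The coordinates degenerate on the axis $\{z'=0\}$. To avoid singular differential equations, we separate the variables in a Galerkin approximation. Let $(Z_\alpha)$ be real homogeneous harmonic polynomials on $\mathbb{R}^{n-1}$ that form an orthonormal basis of $L^2(\mathbb{S}^{n-2})$, and let $d_\alpha$ be their degrees. For $n=2$ there are only two of them, proportional to $1$ and to $z_2$. Put
\[
\sigma_\alpha(t)=|1-t^2|^{d_\alpha+(n-3)/2}.
\]
This weight is locally integrable on $\mathbb{R}$. Let
\[
u=Z_\alpha(z')U(x)V(y),\qquad\widetilde u=Z_{\alpha'}(z')\widetilde U(x)\widetilde V(y),
\]
where $U,\widetilde U,V,\widetilde V$ are Lipschitz and $V(L)=\widetilde V(L)=0$. Then $u,\widetilde u\in H_0^1(\Omega)$. We have $\mathfrak{a}_\pm(u,\widetilde u)=0$ if $\alpha\ne\alpha'$, while for $\alpha=\alpha'$
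\begin{align}
\mathfrak{a}_\pm(u,\widetilde u)={}&\int_{-1}^1\Big[(1-x^2)(U'\widetilde U'+\lambda U\widetilde U)+\beta w(\pm x)U\widetilde U\Big]\sigma_\alpha dx\int_1^LV\widetilde V\sigma_\alpha dy\label{3.5}
\\
&+\int_{-1}^1U\widetilde U\sigma_\alpha dx\int_1^L(y^2-1)(V'\widetilde V'+\lambda V\widetilde V)\sigma_\alpha dy.\nonumber
\end{align}
The first assertion is the orthogonality of spherical harmonics. To check the second, write $d=d_\alpha$, $W=UV$ and $\widetilde W=\widetilde U\widetilde V$. Integration over $\mathbb{S}^{n-2}$, where $Z_\alpha$ has eigenvalue $d(d+n-3)$, gives
\[
\int_\Omega\nabla u\cdot\nabla\widetilde u\,dz=\iint\Big[\rho^{2d+n-2}\nabla W\cdot\nabla\widetilde W+d\,\partial_\rho\big(\rho^{2d+n-3}W\widetilde W\big)\Big]dz_1d\rho.
\]
The last term is absent if $d=0$. If $d\ge1$ it integrates to zero, since $2d+n-3>0$ and $W=0$ on $\Gamma$. Formula \eqref{3.5} now follows from \eqref{3.1}, \eqref{3.2} and the identities $\rho^{2d+n-3}=\sigma_\alpha(x)\sigma_\alpha(y)$ and $y^2-x^2=(1-x^2)+(y^2-1)$.

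\smallskip
Let $\ell$ be an integer such that $\theta=1-1/\ell>\theta_0$. Denote by $\mathcal{U}_\ell$ the space of those $U\in H^1(-1,1)$ that are constant on $[-1,-\theta]$ and on $[\theta,1]$. Denote by $\mathcal{V}_\ell$ the space of polynomials of degree at most $\ell$ that vanish at $L$. Set
\[
\mathcal{H}_\ell=\operatorname{span}\{Z_\alpha UV;\;\; d_\alpha\le\ell,\; U\in\mathcal{U}_\ell,\; V\in\mathcal{V}_\ell\}.
\]
Approximating $U$ by Lipschitz functions, we see that $\mathcal{H}_\ell\subset H_0^1(\Omega)$ and that \eqref{3.5} remains valid for $U,\widetilde U\in\mathcal{U}_\ell$.

The spaces $\mathcal{H}_\ell$ increase with $\ell$, and their union is dense in $H_0^1(\Omega)$. To see this, let $D(z)=1-z_1^2/L^2-\rho^2/(L^2-1)$. The products of $D$ with polynomials are dense in $H_0^1(\Omega)$, because for $u\in C_c^\infty(\Omega)$ the function $u/D$ is a limit of polynomials in $C^1(\overline\Omega)$. Each polynomial is a finite sum of terms $Z_\alpha(z')G(z_1,\rho^2)$, with $G$ a polynomial. By \eqref{3.1}, $DG$ is a polynomial in $(x,y)$ that vanishes for $y=L$. It is thus a finite sum of products $U(x)V(y)$ of polynomials with $V(L)=0$. Finally, by \eqref{3.5}, replacing $U(x)$ by $U(\max(-\theta,\min(x,\theta)))$ changes $Z_\alpha UV$ by an amount that tends to zero in $H_0^1(\Omega)$ as $\theta\to1$.

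\smallskip
For each $\alpha$ with $d_\alpha\le\ell$, choose a basis $(V_{\alpha i})_i$ of $\mathcal{V}_\ell$ such that
\[
\int_1^LV_{\alpha i}V_{\alpha j}\sigma_\alpha dy=\delta_{ij},\qquad\int_1^L(y^2-1)(V_{\alpha i}'V_{\alpha j}'+\lambda V_{\alpha i}V_{\alpha j})\sigma_\alpha dy=\mu_{\alpha i}\delta_{ij},
\]
with $\mu_{\alpha i}>0$. This basis does not depend on the sign $\pm$. By \eqref{3.5}, $\mathcal{H}_\ell$ is the sum of the finitely many spaces $Z_\alpha V_{\alpha i}\,\mathcal{U}_\ell$, which are mutually orthogonal for both $\mathfrak{a}_+$ and $\mathfrak{a}_-$. On one of these spaces, the quadratic form $\mathfrak{a}_\pm$ reads
\begin{equation}\label{3.6}
\int_{-\theta}^\theta\Big[p\,(U')^2+\big(v+m(\pm x)\big)U^2\Big]dx+\gamma\big(U(-\theta)^2+U(\theta)^2\big),
\end{equation}
where
\[
p=(1-x^2)\sigma_\alpha,\quad v=\big(\mu_{\alpha i}+\lambda(1-x^2)\big)\sigma_\alpha,\quad m=\beta w\sigma_\alpha,\quad\gamma=\int_\theta^1v\,dx.
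\]
The form \eqref{3.6} is equivalent to $\|U\|_{H^1(-\theta,\theta)}^2$. In particular, $\mathcal{H}_\ell$ is closed.

\smallskip
Let $u_\pm^\ell=\sum_{\alpha,i}Z_\alpha U_{\alpha i}^\pm V_{\alpha i}$ be the $\mathfrak{a}_\pm$-orthogonal projection of $u_\pm$ onto $\mathcal{H}_\ell$. For $U\in\mathcal{U}_\ell$ we have
\[
(\varphi,Z_\alpha UV_{\alpha i})_{L^2(\Omega)}=\int_{-\theta}^{-\eta}\phi_{\alpha i}U\,dx,
\]
with a bounded function $\phi_{\alpha i}$ that does not depend on the sign. In view of \eqref{3.6}, the functions $U_{\alpha i}^\pm$ solve the two boundary value problems of Lemma \ref{lemma3.1}. They therefore agree for $x\ge\eta$, and $u_+^\ell=u_-^\ell$ in $R$. Since $u_\pm^\ell\to u_\pm$ in $H_0^1(\Omega)$ as $\ell\to\infty$, we obtain \eqref{3.4}. \qed

\section{Proof of Corollary \ref{corollary1.1}}

We first record what disjoint data always determine.

\begin{lemma}\label{lemma4.1}
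If $A_+\sim A_-$ then, for every $\mu$, the spaces $\ker(A_+-\mu)$ and $\ker(A_--\mu)$ have the same dimension and the same set of restrictions to $R$.
\end{lemma}

\begin{proof}
By unique continuation, restriction to a non-empty open set is injective on an eigenspace. By duality, $\Pi_\pm(\mu)1_S$ maps $L^2(S)$ onto $\ker(A_\pm-\mu)$. The range of $1_R\Pi_\pm(\mu)1_S$ thus consists of the restrictions to $R$ of this eigenspace, and it has the same dimension as the eigenspace. By Lemma \ref{lemma2.1}, this range does not depend on the sign.
\end{proof}

We shall use the following theorem \cite[Theorem 2]{HLOS}. A closed connected Riemannian manifold of dimension at least two is determined, up to isometry, by the source-to-solution map of its wave equation, when sources and observations lie in the same non-empty open set and all times are available.

\begin{proposition}\label{proposition4.1}
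Let $M$ be closed. Assume that there is $\chi\in C^\infty(M)$ such that $d\chi$ is supported in $S$, $\chi=0$ in $R_0$ and $\chi=1$ in $R_1$, where $R_0$ and $R_1$ are non-empty open subsets of $R$. If $-\Delta_{g_+}\sim-\Delta_{g_-}$, then $g_+$ and $g_-$ are isometric.
\end{proposition}

\begin{proof}
Let $A_\pm=-\Delta_{g_\pm}$ and $G_\pm=(A_\pm+\lambda)^{-1}$, $\lambda>0$. By Lemma \ref{lemma2.1}, neither $1_RG_\pm1_S$ nor its adjoint $1_SG_\pm1_R$ depends on the sign. The commutator $[A_\pm,\chi]$ is a differential operator supported in $S$, and it does not depend on the sign either. For $\varphi\in C_c^\infty(R_0)$ we have $\chi\varphi=0$, whence
\[
\chi G_\pm\varphi=G_\pm[A_\pm,\chi]G_\pm\varphi.
\]
Restricting to $R_1$, we get $1_{R_1}G_+1_{R_0}=1_{R_1}G_-1_{R_0}$. Taking residues, we find that the kernels of $\Pi_+(\mu)$ and $\Pi_-(\mu)$ agree in $R_1\times R_0$.

We conclude as in the case of three sets treated in \cite{LO1}. Let $\mu$ be an eigenvalue of multiplicity $d$. Let the components of $\mathbf{f}_\pm:M\to\mathbb{R}^d$ form an orthonormal basis of $\ker(A_\pm-\mu)$. By Lemma \ref{lemma4.1}, $\mathbf{f}_-=T\mathbf{f}_+$ in $R$ for some constant matrix $T$. The equality of the kernels means that
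\[
\mathbf{f}_+(r_1)\cdot(T^\top T-\mathbf{1})\mathbf{f}_+(r_0)=0,\qquad r_0\in R_0,\; r_1\in R_1.
\]
By unique continuation, each of the sets $\mathbf{f}_+(R_0)$ and $\mathbf{f}_+(R_1)$ spans $\mathbb{R}^d$. Hence $T$ is orthogonal, and the kernels of $\Pi_\pm(\mu)$ agree in $R\times R$. The source-to-solution maps from $R$ to $R$ are therefore equal, and the theorem quoted above applies.
\end{proof}

Let now $I$ and $J$ be non-empty open subsets of a circle, with disjoint closures. If they do not interlace, then neither do their closures, because the cyclic order of four distinct points is stable under small perturbations. In that case $\overline J$ lies in a single component of the complement of $\overline I$, and so $I$ and $J$ are contained in two disjoint closed arcs.

\smallskip
We prove (i). Suppose that $I$ and $J$ do not interlace. A diffeomorphism of $\T$ sends them into $(-\pi+\epsilon,-\epsilon)$ and $(\epsilon,\pi-\epsilon)$ respectively. The pull-backs of the metrics of Theorem \ref{theorem1.1} then violate the implication. Suppose instead that $s,r,s',r'$ are as in the definition of interlacing. Choose $\chi\in C^\infty(\T)$ that is locally constant outside small neighbourhoods of $s$ and $s'$ in $I$, with $\chi(r)=0$ and $\chi(r')=1$. Proposition \ref{proposition4.1} gives the implication.

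\smallskip
We prove (ii). Suppose that $I$ and $J$ lie in two disjoint closed arcs of $\Gamma$, and pick one point in each of the two gaps between these arcs. By the Riemann mapping theorem and Kellogg's theorem, there is a conformal map $\Phi$ from $\Omega$ onto the ellipse of Theorem \ref{theorem1.2} (i) that extends to a smooth diffeomorphism of the closures. We may require that it send the two chosen points to the ends of the minor axis, in such a way that $\Phi(\overline I)\subset\{z_1<0\}$. For $\epsilon$ small, $\Phi(I)\subset S$ and $\Phi(J)\subset R$.

If $\partial_t^2u=c_\pm^2\Delta u$ in the ellipse, then $u\circ\Phi$ solves the wave equation in $\Omega$ with the speed
\[
\widetilde c_\pm=\frac{c_\pm\circ\Phi}{|\Phi'|}.
\]
Therefore $\Lambda_{\widetilde c_+}=\Lambda_{\widetilde c_-}$, although $\widetilde c_+\ne\widetilde c_-$.

\smallskip
Suppose finally that $I$ and $J$ interlace. After shrinking them, we may assume that each consists of two open arcs, and that the four arcs have disjoint closures and alternate along $\Gamma$. For this configuration, the theorem of Imanuvilov, Uhlmann and Yamamoto \cite{IUY} states that a potential $V\in C^\infty(\overline\Omega)$ is determined by the set
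\[
\big\{(v_{|I},\partial_\nu v_{|J});\;\; v\in H^1(\Omega),\;\;(-\Delta+V)v=0,\;\; v=0\mbox{ on }\Gamma\setminus I\big\}.
\]
Take $f=\vartheta(t)f_0$ in \eqref{1.1}, where $f_0\in C_c^\infty(I)$, $\vartheta\in C_c^\infty((0,\infty))$ and $\int e^{-t}\vartheta(t)dt=1$. Then $v=\int_0^\infty e^{-t}u(\cdot,t)dt$ solves $(-\Delta+c^{-2})v=0$ with $v_{|\Gamma}=f_0$. The functions $f_0$ are dense among the elements of $H^{1/2}(\Gamma)$ that vanish outside $I$. Hence $\Lambda_c$ determines the above set for $V=c^{-2}$, and so it determines $c$. \qed

\section{Extension to the heat equation}

For an admissible input $(u_0,F,f)$, the parabolic counterpart of \eqref{1.1} is
\begin{equation}\label{5.1}
\left\{
\begin{array}{ll}
\partial_tu+Au=F &\mbox{in}\; M\times(0,\infty),
\\
u=f &\mbox{on}\; \Gamma\times(0,\infty),
\\
u(\cdot,0)=u_0.
\end{array}
\right.
\end{equation}

\begin{theorem}\label{theorem5.1}
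Let $A_\pm$ be any of the pairs in Theorems \ref{theorem1.1} and \ref{theorem1.2}.

\smallskip
\noindent
{\rm (a)} The heat kernels of $A_+$ and $A_-$ agree in $R\times S$ at all times. For every admissible input, the two solutions of \eqref{5.1} agree in $R\times(0,\infty)$.

\noindent
{\rm (b)} The operators $A_+$ and $A_-$ have the same eigenvalues, with the same multiplicities.

\noindent
{\rm (c)} If $\mu\in\mathbb{C}$ is not an eigenvalue and $f_0\in C_c^\infty(S\cap\Gamma)$, the solutions of $(A_\pm-\mu)v=0$, $v_{|\Gamma}=f_0$, agree in $R$.
\end{theorem}

\begin{proof}
Lemma \ref{lemma2.1} gives $1_Re^{-tA_+}1_S=1_Re^{-tA_-}1_S$. Let $\widetilde f$ be as in the proof of that lemma, and put $\widetilde F=F-(\partial_t-c^2\Delta_g+q)\widetilde f$. The solutions of \eqref{5.1} are
\[
u_\pm(t)=\widetilde f(t)+e^{-tA_\pm}u_0+\int_0^te^{-(t-s)A_\pm}\widetilde F(s)ds,
\]
and (a) follows. Assertion (b) is contained in Lemma \ref{lemma4.1}. For (c), extend $f_0$ to $\widetilde f_0\in C_c^\infty(S)$. Then
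\[
v_\pm=\widetilde f_0-(A_\pm-\mu)^{-1}(-c^2\Delta_g+q-\mu)\widetilde f_0,
\]
and Lemma \ref{lemma2.1} (c) applies.
\end{proof}

By (c), the Calder\'on problem with disjoint data fails to have a unique solution for the potentials \eqref{3.3} in a convex domain, even if all frequencies are used.

\smallskip
By (b), Theorem \ref{theorem1.1} provides two non-isometric metrics on $\T^2$ with the same heat trace. The isospectral closed orientable surfaces known to us come from Sunada's method \cite{Su} and its relatives. They have genus at least two \cite{BaK}, and large families are obtained by letting the genus grow \cite{BGG}. If only the heat trace has to be preserved, trace identities of the type found in \cite{Ho} give families of any size in genus one.

\begin{theorem}\label{theorem5.2}
Let $\ell\ge1$. Every $C^\infty$ neighbourhood of the flat metric $dx^2+dy^2$ on $\T^2$ contains $2^\ell$ pairwise non-isometric metrics whose Laplacians have the same eigenvalues, with the same multiplicities.
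\end{theorem}

\begin{proof}
We use the notation of Section 2, with $N=\T$. A block of level $0$ is a cell of length $2\delta$ that contains a bump. From a block $B$ of level $j-1$ we form two blocks of level $j$. Each consists of three translates of $B$, separated by two empty intervals. The lengths of these intervals are $(2j-1)\delta$ and $2j\delta$, taken in one order or in the other.

In this way we get $2^\ell$ blocks of level $\ell$. They have the same length, and their sequences of distances between consecutive bumps are pairwise different. Choose $\delta$ so small that the common length is less than $\pi$, and place each block in $\T$, the rest of the circle being empty. This defines $2^\ell$ configurations $\mathcal{C}$. In each of them, exactly one gap is longer than $\pi$. No configuration is therefore a translate of another one, and by Lemma \ref{lemma2.2} the metrics $g_{\mathcal{C}}$ are pairwise non-isometric. They lie in the given neighbourhood if $b$ is multiplied by a small constant.

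\smallskip
Fix $m\in\mathbb{Z}$ and $\lambda>0$. As in \eqref{2.8}, the mode $e^{imy}$ leads to
\begin{equation}\label{5.2}
-(a_{\mathcal{C}}U')'+\big(m^2a_{\mathcal{C}}^{-1}+\lambda a_{\mathcal{C}}\big)U=0.
\end{equation}
Let $E(s)$ be the transfer matrix across an empty interval of length $s$. Since $m^2+\lambda>0$, we may work in a basis of $\mathbb{R}^2$ in which $E(s)=\operatorname{diag}(E_1(s),E_2(s))$ for all $s$. For $W\in SL_2(\mathbb{R})$,
\[
\big(WE(s)WE(s')W\big)_{ii}=\sum_{j,j'=1}^2W_{ij}W_{jj'}W_{j'i}\,E_j(s)E_{j'}(s').
\]
The coefficient $W_{ij}W_{jj'}W_{j'i}$ equals $W_{ii}^3$ if $j=j'=i$, it equals $W_{jj}W_{12}W_{21}$ if $j=j'\ne i$, and it equals $W_{ii}W_{12}W_{21}$ if $j\ne j'$. Moreover, $W_{12}W_{21}=W_{11}W_{22}-1$. Hence the diagonal of $WE(s)WE(s')W$ is symmetric in $(s,s')$ and depends on $W$ only through its diagonal.

By induction, the transfer matrices of all blocks of one level have the same diagonal. The monodromy matrix of \eqref{5.2} is the product of such a matrix with a fixed diagonal matrix. Its trace $\mathcal{D}_m(\lambda)$ is thus independent of $\mathcal{C}$ for $\lambda>0$, and for all $\lambda\in\mathbb{C}$ by analyticity. By Floquet theory \cite[Chapter 2]{Ea}, the eigenvalues of $-\Delta_{g_{\mathcal{C}}}$ in the mode $e^{imy}$ are the zeros of $\mu\mapsto\mathcal{D}_m(-\mu)-2$, and their multiplicities are the orders of these zeros. Taking the union over $m$ completes the proof.
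\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} K. Ammari and M. Choulli, \emph{Logarithmic stability in determining two coefficients in a dissipative wave equation. Extensions to clamped Euler--Bernoulli beam and heat equations}, J. Differential Equations 259 (2015), 3344--3365.

\bibitem{ACT} K. Ammari, M. Choulli and F. Triki, \emph{Determining the potential in a wave equation without a geometric condition. Extension to the heat equation}, Proc. Amer. Math. Soc. 144 (2016), 4381--4392; arXiv:1509.09078.

\bibitem{BaK} D. Barden and H. Kang, \emph{Isospectral surfaces of genus two and three}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 99--110.

\bibitem{BK} M. I. Belishev and Y. V. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992), 767--804.

\bibitem{BGG} R. Brooks, R. Gornet and W. H. Gustafson, \emph{Mutually isospectral Riemann surfaces}, Adv. Math. 138 (1998), 306--322.

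\bibitem{DKN1} T. Daud\'e, N. Kamran and F. Nicoleau, \emph{Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets}, Ann. Inst. Fourier 69 (2019), 119--170.

\bibitem{DKN2} T. Daud\'e, N. Kamran and F. Nicoleau, \emph{On the hidden mechanism behind non-uniqueness results for the anisotropic Calder\'on problem with data on disjoint sets}, Ann. Henri Poincar\'e 20 (2019), 859--887.

\bibitem{Ea} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, Edinburgh, 1973.

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen and T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. 116 (2018), 132--160.

\bibitem{Ho} R. D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972), 635--649.

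\bibitem{IUY} O. Yu. Imanuvilov, G. Uhlmann and M. Yamamoto, \emph{Inverse boundary value problem by measuring Dirichlet data and Neumann data on disjoint sets}, Inverse Problems 27 (2011), 085007.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KKLO} Y. Kian, Y. Kurylev, M. Lassas and L. Oksanen, \emph{Unique recovery of lower order coefficients for hyperbolic equations from data on disjoint sets}, J. Differential Equations 267 (2019), 2210--2238.

\bibitem{LNOY} M. Lassas, M. Nursultanov, L. Oksanen and L. Ylinen, \emph{Disjoint data inverse problem on manifolds with quantum chaos bounds}, SIAM J. Math. Anal. 56 (2024).

\bibitem{LO1} M. Lassas and L. Oksanen, \emph{An inverse problem for a wave equation with sources and observations on disjoint sets}, Inverse Problems 26 (2010), 085012.

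\bibitem{LO2} M. Lassas and L. Oksanen, \emph{Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets}, Duke Math. J. 163 (2014), 1071--1103.

\bibitem{Ra} B. Randol, \emph{The length spectrum of a Riemann surface is always of unbounded multiplicity}, Proc. Amer. Math. Soc. 78 (1980), 455--456.

\bibitem{Su} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985), 169--186.

\end{thebibliography}

\end{document}
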